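\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CT}{\mathrm{CT}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}

\begin{document}

\title{Optimal states for the minimal control power of controlled teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jeong, Kim, and Lee [Phys. Rev. A {\bf 93}, 032328 (2016)] introduced the minimal control power of controlled teleportation and studied its maximum within the Greenberger-Horne-Zeilinger and $W$ families. We determine its maximum over all $n$-qubit states, pure or mixed, for every $n$. For pure states the maximum is $1/3$ when $n=3$, $(2+\sqrt3)/9$ when $n=4$, and $1/2$ when $n\ge5$. The four-qubit maximum is attained only by the tetrahedron state, up to local unitaries. That state remains the unique optimum when the controllers communicate in one direction or measure jointly, and the maximum then becomes $(1+2\sqrt2)/9$ or $4/9$. We also find the exact trade-off between the controlled and uncontrolled fidelities of pure four-qubit states. Finally, we show that a mixed four-qubit state reaches $1/2$, so that four is the only number of qubits for which mixed states give more control than every pure state.
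\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Quantum teleportation~\cite{BBCJPW93} transfers an unknown qubit by means of a shared entangled pair and two classical bits. In {\em controlled teleportation} (CT)~\cite{KB98,HBB99,LJK05}, the sender and the receiver hold two qubits of a larger state. The other qubits belong to controllers, who can improve the transfer by measuring them and announcing the outcomes.

Li and Ghose~\cite{LG14,LG15} quantified the authority of the controllers by the fidelity that is lost when they do not cooperate. Jeong, Kim, and Lee~\cite{JKL16} extended this control power to imperfect CT and minimized it over all choices of sender and receiver. The resulting {\em minimal control power} $P$ is the authority that a state guarantees before the roles are assigned. They evaluated it on Greenberger-Horne-Zeilinger (GHZ) and $W$ families and studied its maximum within each family. None of these states has $P>1/3$.

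The three-qubit case has since been examined in detail~\cite{BAS18,BS19}. Most recently, Shin {\it et al.}~\cite{Shin26} proved that $P$ defines a measure of genuine three-qubit entanglement. Their bounds show that the GHZ state is the unique pure maximizer, with $P=1/3$, and that the maximum on the $W$ class is $1/9$, instead of the value $2/9$ given in Ref.~\cite{JKL16}. For more parties, Choi {\it et al.}~\cite{CBL23,CSLB24} related the controlled fidelity to multipartite entanglement and suggested studying more general measurements by the controllers. To our knowledge, the maximum of $P$ has not been determined beyond three qubits.

In this paper, we determine it for every $n$. The case $n\ge5$ follows from standard properties of graph states, so the real problem is $n=4$. A pure four-qubit state cannot have all its pairs maximally mixed~\cite{HS00}. We show that the unavoidable pair correlations cost control power in two ways: they help the uncontrolled teleportation, and they limit the entanglement that separated controllers can localize. Balancing the two effects gives the exact optimum. A mixed state can avoid both.

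In Sec.~\ref{MCP}, we give the definitions and state the main theorem. Sections~\ref{three}, \ref{four}, and \ref{many} treat three, four, and more qubits, respectively, and Sec.~\ref{many} also settles the $n$-qubit $W$ class. We summarize in Sec.~\ref{conclusion}.

\section{Minimal Control Power in a CT}\label{MCP}

The fully entangled fraction $f(\varrho)$ of a two-qubit state is its largest overlap with a maximally entangled state. The best average fidelity of the standard teleportation protocol over $\varrho$ is $F(\varrho)=[2f(\varrho)+1]/3$~\cite{HHH99,BHHH00}.

Let $\rho$ be an $n$-qubit state, let $k$ and $l$ be the sender and the receiver, and let $J$ be the set of the other $n-2$ parties. Suppose that a measurement on $J$ gives the outcome $t$ with probability $p_t$ and leaves the pair in the state $\varrho^t_{kl}$. Following Ref.~\cite{JKL16}, we set
\begin{align}
F^J_\CT&=\sup\sum_tp_tF(\varrho_{kl}^t),\\
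P^J&=F^J_\CT-F(\rho_{kl}),\qquad P=\min_JP^J,
\end{align}
where the supremum is over independent one-qubit projective measurements.

We also consider two stronger kinds of controllers. We write $P_\to$ when they act one after another, in any order, each applying an arbitrary positive-operator-valued measure (POVM) that may depend on the earlier outcomes. We write $P_G$ when they may apply any joint measurement. Since $F_\CT^J\le1$ and $f\ge1/4$,
\begin{equation}
P\le P_\to\le P_G\le\tfrac12 .
\label{chain}
\end{equation}

Our main result involves the tetrahedron state
\begin{equation}
\ket{\Theta}=\frac{\ket{0000}+\ket{1111}}{2}+\frac{i}{\sqrt{12}}\sum_{|x|=2}\ket{x},
\end{equation}
where the sum is over the six strings with two ones. Up to local unitaries (LU), it is the state $\ket{L}$ of Gour and Wallach~\cite{GW10}.

\begin{Thm}\label{main}
The maximum of $P$ over $n$-qubit states is as follows.
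\begin{center}
\begin{tabular}{l|ccc}
 & $\ n=3\ $ & $n=4$ & $\ n\ge5$\\ \hline
pure states & $1/3$ & $(2+\sqrt3)/9$ & $1/2$\\
all states & $1/3$ & $1/2$ & $1/2$
\end{tabular}
\end{center}
For $P_\to$ and $P_G$, the entry $(2+\sqrt3)/9$ is replaced by $(1+2\sqrt2)/9$ and $4/9$, respectively, and the other entries are unchanged. For each of the three quantities, a pure four-qubit state attains the pure-state maximum if and only if it is LU equivalent to $\ket\Theta$.
\end{Thm}

The three four-qubit values are approximately $0.415$, $0.425$, and $0.444$. For the proof, we use the variables
\begin{equation}
L_{kl}=3F_\CT^J-2,\qquad N_{kl}=4f(\rho_{kl})-1,
\end{equation}
in terms of which
\begin{equation}
P^J=\tfrac16\left(1+2L_{kl}-N_{kl}\right).
\label{PLN}
\end{equation}
A pure two-qubit state has $2f-1=C$, where $C$ is the concurrence. Hence, for pure $\rho$, the number $L_{kl}$ is the localizable concurrence~\cite{LVE03,VPC04} for the allowed class of measurements.

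\section{Minimal Control Power in a Three-qubit CT}\label{three}

For three qubits, the argument given for pure states in Ref.~\cite{Shin26} applies to all states and all POVMs. By convexity of $f$, we may assume that the POVM elements are $w_t\ket{s_t}\bra{s_t}$, with unit vectors $\ket{s_t}$ and $\sum_tw_t=2$. Then $p_t\varrho_{kl}^t\le w_t\rho_{kl}$, so the average $\bar f=\sum_tp_tf(\varrho^t_{kl})$ is at most $2f(\rho_{kl})$. The gain in fidelity is therefore
\begin{equation}
\tfrac23\left[\bar f-f(\rho_{kl})\right]\le\tfrac13\bar f\le\tfrac13 .
\end{equation}
The GHZ state attains $P=1/3$~\cite{JKL16}. This proves Theorem~\ref{main} for $n=3$.

\section{Minimal Control Power in a Four-qubit CT}\label{four}

\subsection{How to bound the minimal control power}

Let $\mathbf r_k$ be the Bloch vector of qubit $k$, and let $T_{kl}$ be the matrix with entries $\tr[\rho_{kl}(\sigma_a\otimes\sigma_b)]$, $a,b=1,2,3$. We write $\|\cdot\|$ for the Hilbert-Schmidt norm. If $s_1\ge s_2\ge s_3$ are the singular values of $T_{kl}$, then~\cite{BHHH00}
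\begin{equation}
N_{kl}=s_1+s_2-\operatorname{sgn}(\det T_{kl})\,s_3 .
\label{N}
\end{equation}
The trace-norm formula quoted in Ref.~\cite{JKL16} is the case $\det T_{kl}\le0$. We need both signs.

Put $d_{kl}=s_3$. Since $N_{kl}\ge s_1+s_2-s_3\ge s_1$ and
\[
(s_1+s_2-s_3)^2+2s_3^2-\|T_{kl}\|^2=2(s_1-s_3)(s_2-s_3),
\]
we have
\begin{equation}
d_{kl}\le s_1\le N_{kl},\qquad \|T_{kl}\|^2\le N_{kl}^2+2d_{kl}^2 .
\label{Nd}
\end{equation}

The first lemma says that pair correlations cannot be avoided. It is a consequence of the shadow inequalities of Rains~\cite{Rains99} (see also Refs.~\cite{GW10,WG20}), and we include a proof for completeness. Below, $e$ runs over the six pairs and $\bar e$ is the pair complementary to $e$.

\begin{Lem}\label{shadow}
Every four-qubit state satisfies
\begin{equation}
\sum_e\|T_e\|^2\ge4\tr\rho^2-2+\sum_k|\mathbf r_k|^2 .
\label{sum}
\end{equation}
If the state is pure, then for every pair $e_0$,
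\begin{equation}
\sum_e\|T_e\|^2-\|T_{e_0}\|^2+\|T_{\bar e_0}\|^2\ge2 .
\label{wsum}
\end{equation}
\end{Lem}

\begin{proof}
On two copies of qubit $k$, let $\chi_k=\sum_a\sigma_a\otimes\sigma_a$. This operator equals $-3$ on the singlet and $1$ on the triplet. In the state $\rho\otimes\rho$, the expectation values of $\chi_k$ and $\chi_k\chi_l$ are $|\mathbf r_k|^2$ and $\|T_{kl}\|^2$.

On the subspace with $\nu=0,1,2,3,4$ singlets, $\sum_{k<l}\chi_k\chi_l-\sum_k\chi_k$ equals $2,-6,2,26,66$, respectively. Each value is at least $4(-1)^\nu-2$. Since $(-1)^\nu$ is the swap of the two copies, Eq.~(\ref{sum}) follows.

For a pure state, complementary pairs have equal purities. Since
\[
4\tr\rho_{kl}^2=1+|\mathbf r_k|^2+|\mathbf r_l|^2+\|T_{kl}\|^2,
\]
we get $\|T_{e_0}\|^2-\|T_{\bar e_0}\|^2\le\sum_k|\mathbf r_k|^2$. Together with Eq.~(\ref{sum}), this gives Eq.~(\ref{wsum}).
\end{proof}

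The next lemma is the main tool. It shows that correlations between a controller and the teleporting pair limit the controlled fidelity.

\begin{Lem}\label{loc}
Let $\{i,j,k,l\}=\{1,2,3,4\}$.

(a) Consider independent projective measurements. If $L_{kl}\ge1-\delta$, $N_{ij}\le M$, and $0\le\delta\le\min\{M,1\}$, then
\begin{equation}
d_{ik}^2+d_{jk}^2\le2\delta(1+M-\delta).
\label{loca}
\end{equation}
The same holds for $d_{il}^2+d_{jl}^2$.

(b) Consider one-way communication in which $i$ measures first. Then
\begin{equation}
L_{kl}\le\sqrt{1-\max\{d_{ik},d_{il}\}^2}.
\label{locb}
\end{equation}
\end{Lem}

\begin{proof}
The function $h(p,\mathbf y)=\sqrt{p^2-|\mathbf y|^2}$ is concave and homogeneous on the cone $p\ge|\mathbf y|$, and hence superadditive. Suppose that an outcome has probability $p$ and leaves qubit $k$ with Bloch vector $\mathbf y/p$. Its contribution $p(2f-1)$ to $L_{kl}$ equals $h(p,\mathbf y)$ if the pair is pure. By convexity of $f$ and superadditivity of $h$, it is at most $h(p,\mathbf y)$ in general.

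(a) Let $i$ and $j$ measure along optimal unit vectors $\mathbf a$ and $\mathbf b$, with outcomes $s,s'=\pm1$. Put $c=\mathbf a\cdot T_{ij}\mathbf b$, $\mathbf u=T_{ki}\mathbf a$, and $\mathbf v=T_{kj}\mathbf b$. Then
\begin{align*}
4p_{ss'}&=1+s\,\mathbf r_i\cdot\mathbf a+s'\,\mathbf r_j\cdot\mathbf b+ss'c,\\
4\mathbf y_{ss'}&=\mathbf r_k+s\mathbf u+s'\mathbf v+ss'\mathbf w,
\end{align*}
where $\mathbf w$ is a vector of three-body correlations. Since $h$ is even in $\mathbf y$, the outcomes $(s,s')$ and $(-s,-s')$ together contribute at most
\[
h(p_{s,s'}+p_{-s,-s'},\,\mathbf y_{s,s'}-\mathbf y_{-s,-s'}).
\]
The Bloch vectors and $\mathbf w$ cancel in this expression, which leaves
\[
L_{kl}\le\tfrac12(\ell_++\ell_-),\quad
\ell_\pm=\sqrt{(1\pm c)^2-|\mathbf u\pm\mathbf v|^2}.
\]
Define $\delta'$ and $z$ by $\ell_\pm=(1\pm c)-(\delta'\pm z)$. Then $|z|\le\delta'$ because $\ell_\pm\le1\pm c$, and $\delta'\le\delta$ because $L_{kl}\le1-\delta'$. Averaging the two identities $|\mathbf u\pm\mathbf v|^2=(1\pm c)^2-\ell_\pm^2$ gives
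\[
|\mathbf u|^2+|\mathbf v|^2=(2\delta'-\delta'^2)+(2cz-z^2).
\]
The first bracket is at most $2\delta-\delta^2$. By Eq.~(\ref{Nd}), $|c|\le M$, so the second is at most $2M\delta-\delta^2$. Finally, $|\mathbf u|\ge d_{ik}$ and $|\mathbf v|\ge d_{jk}$.

(b) We may refine the first POVM to elements $w_t(I+\mathbf a_t\cdot\boldsymbol\sigma)$ with $|\mathbf a_t|=1$, $\sum_tw_t=1$, and $\sum_tw_t\mathbf a_t=0$. The outcome $t$ has $\mathbf y_t=w_t(\mathbf r_k+T_{ki}\mathbf a_t)$. By superadditivity, whatever $j$ does next, the average of $2f-1$ is at most
\[
\sum_th(p_t,\mathbf y_t)\le\Big[1-\Big(\sum_t|\mathbf y_t|\Big)^2\Big]^{1/2}.
\]
The polar decomposition gives an orthogonal matrix $O$ with $O^{\mathsf T}T_{ki}\ge d_{ik}I$. Hence
\[
\sum_t|\mathbf y_t|\ge\sum_t(O\mathbf a_t)\cdot\mathbf y_t
=\sum_tw_t\,\mathbf a_t\cdot O^{\mathsf T}T_{ki}\mathbf a_t\ge d_{ik}.
\]
In both parts, $k$ and $l$ can be exchanged.
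\end{proof}

\subsection{Example: The tetrahedron state}\label{example}

It is useful to treat $\ket\Theta$ as a member of a family. Let $\omega=e^{2\pi i/3}$, and let
\begin{multline*}
\ket{\mathrm{HS}}=\tfrac1{\sqrt6}\big[\ket{0011}+\ket{1100}+\omega(\ket{0101}+\ket{1010})\\
+\omega^2(\ket{0110}+\ket{1001})\big]
\end{multline*}
be the Higuchi-Sudbery state~\cite{HS00}. We set
\begin{equation}
\ket{\psi_\theta}=\cos\theta\ket\Theta+i\sin\theta\ket{\mathrm{HS}},
\end{equation}
where $0\le\theta\le\theta_1$ and $\tan\theta_1=(\sqrt3-1)/\sqrt2$.

Across the splitting $12|34$, this state has the form $\sum_Ba_B\ket B\ket B$, where $B$ runs over the Bell states $\Phi^\pm$ and $\Psi^\pm$. Up to signs and a common phase, the amplitudes are
\begin{equation}
A_m=\frac{\omega^m\cos\theta}{\sqrt3}-\frac{\sin\theta}{\sqrt6}\ \ (m=0,1,2),\quad
A_3=\frac{i\sin\theta}{\sqrt2}.
\label{amps}
\end{equation}
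The amplitude $A_3$ belongs to the singlet. A cyclic permutation of qubits $2,3,4$ multiplies $\ket{\mathrm{HS}}$ by $\omega^{\pm1}$. This only permutes $A_0,A_1,A_2$ and changes the common phase, so the same description holds for all three splittings.

For a state of this form, each pair has $f=\max_B|a_B|^2$. If both controllers measure $\sigma_3$, the average concurrence is
\[
|a_{\Phi^+}^2-a_{\Phi^-}^2|+|a_{\Psi^+}^2-a_{\Psi^-}^2| .
\]
Measuring $\sigma_1$ or $\sigma_2$ gives the other two ways of pairing the four amplitudes. Indeed, applying the corresponding change of basis to all four qubits exchanges two triplet amplitudes, up to signs.

Write $A_1=A_2^*=-y+ix$, so that $x=\frac12\cos\theta$ and $y=\frac1{2\sqrt3}\cos\theta+\frac1{\sqrt6}\sin\theta$. In our range of $\theta$, the largest weight is $|A_1|^2=x^2+y^2$. Also $|A_1^2-A_2^2|=4xy$ and $|A_0^2-A_3^2|=1-2(x^2+y^2)$. The identity $\cos^2\theta+\sin^2\theta=1$ reads $6(x^2+y^2)-4\sqrt3\,xy=1$. With $\delta_\theta=2(x-y)^2$, we conclude that every pair satisfies
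\begin{equation}
L_{kl}\ge1-\delta_\theta,\qquad N_{kl}=\frac1{\sqrt3}-(1+\sqrt3)\delta_\theta .
\label{family}
\end{equation}
As $\theta$ goes from $0$ to $\theta_1$, the number $\delta_\theta$ goes continuously from
\begin{equation}
\delta_0=(2-\sqrt3)/3
\end{equation}
to $0$. At $\theta=0$, Eq.~(\ref{amps}) shows that each pair is maximally mixed on the triplet space. Thus $\ket\Theta$ has $T_{kl}=I/3$ and $N_{kl}=d_{kl}=1/3$.

\begin{Prop}\label{theta}
The tetrahedron state has $P=(2+\sqrt3)/9$, $P_\to=(1+2\sqrt2)/9$, and $P_G=4/9$.
\end{Prop}

\begin{proof}
By Eq.~(\ref{PLN}), we must show that $L_{kl}$ equals $1-\delta_0=(1+\sqrt3)/3$, $2\sqrt2/3$, and $1$ in the three cases.

In the first case, Eq.~(\ref{family}) gives $L_{kl}\ge1-\delta_0$. If $L_{kl}=1-\delta$ with $\delta<\delta_0$, then Lemma~\ref{loc}(a) gives
\[
\tfrac29\le2\delta(\tfrac43-\delta)<2\delta_0(\tfrac43-\delta_0)=\tfrac29,
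\]
which is impossible. In the third case, a Bell measurement gives $L_{kl}=1$.

In the second case, Lemma~\ref{loc}(b) gives $L_{kl}\le2\sqrt2/3$. To attain this, let $\bra s=\xi\bra0+\eta\bra1$ with $\xi^2=(3+\sqrt3)/6$ and $\eta^2=-i(3-\sqrt3)/6$. The first controller applies the POVM $\{\frac12\sigma_\mu\ket s\bra s\sigma_\mu\}_{\mu=0}^3$, where $\sigma_0=I$. Since $\sigma_\mu^{\otimes4}\ket\Theta=\ket\Theta$, the four outcomes leave LU equivalent states.

Applying $\bra s\otimes(v_0\bra0+v_1\bra1)$ to $\ket\Theta$ leaves a two-qubit vector whose squared norm times concurrence is $|v^{\mathsf T}Qv|$, where
\[
Q=\frac16\begin{pmatrix}i\sqrt3\,\xi^2+\eta^2&2\xi\eta\\2\xi\eta&\xi^2+i\sqrt3\,\eta^2\end{pmatrix}.
\]
We have $\|Q\|^2=1/9$ and $|\det Q|=1/18$, so both singular values of $Q$ equal $\sqrt2/6$. By the Takagi factorization, the second controller has an orthonormal basis in which both vectors give this value. The average concurrence is then $4\cdot\frac12\cdot2\cdot\frac{\sqrt2}6=2\sqrt2/3$.
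\end{proof}

\begin{Prop}\label{rigid}
Every pure four-qubit state has $\max_eN_e\ge1/3$. Equality holds if and only if the state is LU equivalent to $\ket\Theta$.
\end{Prop}

\begin{proof}
Equations~(\ref{Nd}) and (\ref{sum}) give
\[
2+\sum_k|\mathbf r_k|^2\le\sum_e(N_e^2+2d_e^2)\le18\max_eN_e^2 .
\]
This proves the inequality. In the case of equality, all Bloch vectors vanish and $N_e=d_e=1/3$ for all $e$. By Eq.~(\ref{N}), each $3T_e$ is then a proper rotation.

Unitaries on qubits $2$, $3$, and $4$ bring $T_{12}$, $T_{13}$, and $T_{14}$ to $I/3$. These three pairs are now supported on their triplet spaces. The state is thus fixed by the transpositions $(12)$, $(13)$, and $(14)$, and so it is totally symmetric.

Write it as $\sum_{a,b}V_{ab}\ket{t_a}_{12}\ket{t_b}_{34}$ with $\ket{t_a}=(\sigma_a\otimes I)\ket{\Psi^-}$. The operators $U\otimes U$ with $U\in SU(2)$ act on this basis by all real rotations. A totally symmetric state has spin $2$, so $V$ is symmetric and traceless. Moreover, $\sqrt3\,V$ is unitary, because $\rho_{12}$ is maximally mixed on the triplet space.

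The real and imaginary parts of a symmetric unitary matrix commute, so some $U^{\otimes4}$ makes $V$ diagonal. Three unimodular numbers with zero sum are $1,\omega,\omega^2$ up to a common phase, and a rotation can put them in any order. Hence at most one LU class attains equality, and we have seen that $\ket\Theta$ does.
\end{proof}

By Eq.~(\ref{PLN}), Proposition~\ref{rigid} shows that $P_G\le4/9$ for pure states, with equality only for the class of $\ket\Theta$. This settles joint measurements.

For separated controllers, $\ket\Theta$ has $L_{kl}<1$. Another state could therefore accept larger $N_{kl}$ in return for larger $L_{kl}$, and could do so differently on different pairs. The next two subsections rule this out.

\subsection{Independent controllers}

\begin{Prop}\label{indep}
A pure four-qubit state with $P\ge(2+\sqrt3)/9$ is LU equivalent to $\ket\Theta$.
\end{Prop}

\begin{proof}
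By Eq.~(\ref{PLN}), the hypothesis says that
\begin{equation}
1-L_e\le\delta_0-\tfrac12\left(N_e-\tfrac13\right)
\label{hyp}
\end{equation}
for all $e$. For each of the three splittings $q=\{e,\bar e\}$, put
\[
M_q=\max\{N_e,N_{\bar e}\}=\tfrac13+x_q,\qquad D_q=d_e^2+d_{\bar e}^2 .
\]
Number the splittings so that $x_1\ge x_2\ge x_3$. Proposition~\ref{rigid} and Eq.~(\ref{hyp}) give $0\le x_1\le2\delta_0<0.18$. By Proposition~\ref{rigid}, it suffices to prove that $x_1=0$.

Equations~(\ref{Nd}) and (\ref{sum}) give $D_q\le2M_q^2$ and
\begin{equation}
S:=\sum_{q=1}^3(M_q^2+D_q)\ge1 .
\label{S}
\end{equation}
Suppose that $M_q\ge1/5$, and put $\delta=\delta_0-x_q/2$. Then $0\le\delta<1/5$. Apply Lemma~\ref{loc}(a) to the pair of the splitting $q$ for which $N_e=M_q$, once for each of its two qubits. The four pairs that appear are those of the other two splittings $q'$ and $q''$. Hence
\begin{equation}
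D_{q'}+D_{q''}\le4\delta(1+M_q-\delta)=\tfrac49-\kappa x_q-3x_q^2,
\label{G}
\end{equation}
where $\kappa=8(\sqrt3-1)/3$ satisfies $1.95<\kappa<2$. Using Eq.~(\ref{G}) for $q=1$ together with $D_1\le2M_1^2$, we obtain
\begin{equation}
S\le\tfrac79+(2-\kappa)x_1+M_2^2+M_3^2 .
\label{A}
\end{equation}

We first show that $M_3\ge1/5$. If not, Eqs.~(\ref{S}) and (\ref{A}) give
\[
M_2^2>\tfrac29-0.009-\tfrac1{25}>\tfrac4{25},
\]
so that $x_1\ge x_2>1/15$. Adding Eq.~(\ref{G}) for $q=1$ and $q=2$ bounds $D_1+D_2+D_3$, and we find
\begin{align*}
S&\le M_3^2+\sum_{q=1,2}\left[\tfrac59-\left(\kappa-\tfrac23\right)x_q-2x_q^2\right]\\
&<\tfrac1{25}+\tfrac{10}9-1.28\cdot\tfrac2{15}<1 .
\end{align*}
This contradicts Eq.~(\ref{S}).

Thus Eq.~(\ref{G}) holds for all three splittings, and summing it gives
\begin{equation}
2S\le2+\sum_{q=1}^3\left[\left(\tfrac43-\kappa\right)x_q-x_q^2\right].
\label{B}
\end{equation}
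When we add Eqs.~(\ref{A}) and (\ref{B}), the terms $x_2^2$ and $x_3^2$ cancel:
\begin{align*}
3S&\le3+\left(\tfrac{10}3-2\kappa\right)x_1-x_1^2+(2-\kappa)(x_2+x_3)\\
&\le3-\left(4\kappa-\tfrac{22}3\right)x_1 .
\end{align*}
Since $4\kappa>22/3$ and $S\ge1$, we conclude that $x_1=0$.
\end{proof}

\subsection{Controllers with one-way communication}

\begin{Prop}\label{oneway}
A pure four-qubit state with $P_\to\ge(1+2\sqrt2)/9$ is LU equivalent to $\ket\Theta$.
\end{Prop}

\begin{proof}
Write $N_e=\frac13+x_e$. The hypothesis says that $L_e\ge\frac{2\sqrt2}3+\frac{x_e}2$ for all $e$, and in particular $x_e<0.115$. For each pair $e=kl$, choose a controller $i$ for whom measuring first is optimal, and say that $e$ {\em covers} the pairs $ik$ and $il$. Put
\[
\alpha_e=N_e^2-\tfrac19,\qquad\beta_e=2d_e^2-\tfrac29 .
\]
By Eq.~(\ref{Nd}), $\|T_e\|^2-\frac13\le\alpha_e+\beta_e$ and $\beta_e\le2\alpha_e$.

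Suppose that $e$ covers $e'$ and $\alpha_e\ge0$. Lemma~\ref{loc}(b) gives $\beta_{e'}\le-\frac{4\sqrt2}3x_e$. Since $\alpha_e=x_e(\frac23+x_e)$ and $\frac73(\frac23+0.115)<\frac{4\sqrt2}3$, it follows that
\begin{equation}
\beta_{e'}\le-\tfrac73\alpha_e .
\label{cover}
\end{equation}

By Proposition~\ref{rigid}, it suffices to exclude $\alpha:=\max_e\alpha_e>0$. Assume this, and label the qubits so that $\alpha_{12}=\alpha$ and $12$ covers $13$ and $23$. After exchanging $1$ and $2$ if necessary, $34$ covers $13$ and $14$. Let
\[
\mu=\max\{0,\alpha_{13},\alpha_{23},\alpha_{14}\}\le\alpha .
\]
Equation~(\ref{wsum}) with $e_0=24$ gives
\[
0\le2(\alpha_{13}+\beta_{13})+\sum_{e=12,14,23,34}(\alpha_e+\beta_e).
\]
By Eq.~(\ref{cover}), $2\beta_{13}+\beta_{23}\le-7\alpha$. Therefore
\begin{equation}
0\le4\mu-6\alpha+(\alpha_{34}+\beta_{14})+(\beta_{12}+\beta_{34}).
\label{last}
\end{equation}

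If $\mu=0$, then $\beta_{14}\le0$. The two brackets are at most $\alpha$ and $4\alpha$, so the right-hand side is at most $-\alpha<0$.

If $\mu>0$, one of the pairs $13$, $23$, and $14$ has $\alpha_e=\mu$. Whichever controller measures first for this pair, it covers $12$ or $34$. Hence the second bracket is at most $2\alpha-\frac73\mu$. The first bracket is at most $2\alpha$: if $\alpha_{34}\ge0$, then $\beta_{14}\le0$ by Eq.~(\ref{cover}), and otherwise we use $\beta_{14}\le2\alpha$. The right-hand side is therefore at most $\frac53\mu-2\alpha<0$.

Both cases contradict Eq.~(\ref{last}).
\end{proof}

Propositions~\ref{theta}--\ref{oneway} prove Theorem~\ref{main} for pure four-qubit states.

\subsection{Controlled versus uncontrolled fidelity}

The optimal state does not allow perfect CT with separated controllers. We now find the exact price of demanding a higher controlled fidelity.

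\begin{Prop}\label{tradeoff}
Let a pure four-qubit state have $F_\CT^J\ge1-\epsilon$ for all $J$ with independent projective measurements. Then
\begin{equation}
\max_{k,l}F(\rho_{kl})\ge\max\left\{\frac59,\ \frac{9+\sqrt3}{18}-\frac{1+\sqrt3}2\,\epsilon\right\}.
\end{equation}
For every $\epsilon\ge0$, one of the states $\ket{\psi_\theta}$ attains this bound.
\end{Prop}

\begin{proof}
Put $\delta=3\epsilon$ and $N=\max_eN_e$. The claim is that $N\ge1/3$ and $N\ge1/\sqrt3-(1+\sqrt3)\delta$. The first inequality is Proposition~\ref{rigid}. It implies the second when $\delta\ge\delta_0$.

Let $\delta<\delta_0$, so that $\delta<N$. Summing Eq.~(\ref{loca}) with $M=N$ over the twelve ordered choices of $k$ and $l$ gives $\sum_ed_e^2\le6\delta(1+N-\delta)$. Equations~(\ref{Nd}) and (\ref{sum}) then yield
\[
\tfrac13\le N^2+2\delta(1+N-\delta).
\]
This is equivalent to $(N+\delta)^2\ge3(\frac13-\delta)^2$, which proves the claim. Equality follows from Eq.~(\ref{family}) when $\delta\le\delta_0$, and $\ket\Theta$ gives equality when $\delta\ge\delta_0$.
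\end{proof}

The case $\epsilon=0$ is the setting of perfect CT considered by Li and Ghose~\cite{LG14,LG15}. Among pure four-qubit states that allow perfect CT for every pair, the largest minimal control power is $(9-\sqrt3)/18\approx0.404$, and $\ket{\psi_{\theta_1}}$ attains it.

\subsection{Example: A mixed state with full control}

Write $X,Y,Z$ for the Pauli matrices, and consider the four-qubit operators
\begin{equation}
\begin{aligned}
g_1&=IZXZ,&\qquad g_2&=XIYY,\\
g_3&=YYIX,&g_4&=ZXZI .
\end{aligned}
\end{equation}
The operator $g_i$ acts trivially on qubit $i$, and the other three act on that qubit by three different Pauli matrices. The $g_i$ therefore commute, and their product is the identity. Define the rank-two state
\begin{equation}
\rho_*=\tfrac1{16}(I+g_1)(I+g_2)(I+g_3).
\end{equation}
It is the four-qubit marginal of the five-qubit ring graph state. Mixed stabilizer states of this kind were studied in Ref.~\cite{Klobus19} because their marginals are maximally mixed.

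\begin{Prop}\label{mixed}
The state $\rho_*$ has $P=1/2$. Every four-qubit state with $\tr\rho^2\ge1/2$ satisfies
\begin{equation}
P_G\le\tfrac12-\tfrac1{18}\sqrt{2\tr\rho^2-1}.
\label{purity}
\end{equation}
Thus $\rho_*$ has the largest purity compatible with $P=1/2$.
\end{Prop}

\begin{proof}
The nontrivial elements of the stabilizer group are the four $g_i$, of weight three, and the three distinct products $g_ig_j$, of weight four. Hence $\rho_{kl}=I/4$ and $N_{kl}=0$ for every pair.

Let $i$ and $j$ be the controllers. Party $i$ measures the Pauli matrix by which $g_j$ acts on qubit $i$, and party $j$ measures the one by which $g_i$ acts on qubit $j$. Both measurements commute with $g_i$ and $g_j$. The pair $kl$ is therefore left in a joint eigenstate of the restrictions of $g_i$ and $g_j$ to $kl$. These restrictions anticommute on each of the two qubits, so the eigenstate is maximally entangled. Thus $L_{kl}=1$ and $P=1/2$.

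For a general state, Eqs.~(\ref{Nd}) and (\ref{sum}) give $18\max_eN_e^2\ge4\tr\rho^2-2$. Inserting this in Eq.~(\ref{PLN}) proves Eq.~(\ref{purity}).
\end{proof}

The advantage of mixed states survives noise. With the same measurements, $(1-\lambda)\rho_*+\lambda I/16$ has $P\ge(1-\lambda)/2$. For $\lambda<1/9$, this exceeds what any pure four-qubit state can offer, even with joint measurements. We note that the Smolin state~\cite{Smolin01} also has $P_G=1/2$, but its two controllers must come together to unlock any entanglement.

\section{Minimal Control Power in an $n$-qubit CT}\label{many}

\subsection{Ring graph states}

For $n\ge5$, consider the pure state stabilized by $K_v=Z_{v-1}X_vZ_{v+1}$, with indices modulo $n$. We recall two standard properties of this graph state~\cite{HEB04}.

First, a product of three or more distinct generators has weight at least three, and so does a single generator. The same holds for a product of two, because some third vertex is adjacent to exactly one of them when $n\ge5$. Hence every pair is maximally mixed.

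Second, given $k$ and $l$, take a shortest path between them. The controllers on the path measure $X$, and the others measure $Z$. Form the product of the $K_v$ over the even positions of the path, and the product over the odd positions. Both commute with all the measurements, and they anticommute with each other on $k$ and on $l$. As in Proposition~\ref{mixed}, the pair is left maximally entangled.

Thus $P=1/2$. In view of Eq.~(\ref{chain}), this completes the proof of Theorem~\ref{main}.

\subsection{$n$-qubit $W$-class states}

We finally return to the family studied in Ref.~\cite{JKL16}. Let
\begin{equation}
\ket{\psi_W}=\lambda_0\ket{0\cdots0}+\sum_{j=1}^n\lambda_j\ket{1_j},\qquad\lambda_j\ge0,
\end{equation}
where $\ket{1_j}$ has a single one at position $j$. The next bound extends the three-qubit result of Ref.~\cite{Shin26}.

\begin{Prop}\label{W}
For all $n\ge3$,
\begin{equation}
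P(\psi_W)\le\frac13\min\left\{1-\frac2n,\ \frac4n\right\},
\end{equation}
and the standard $W$ state attains this bound.
\end{Prop}

\begin{proof}
We have $\rho_{kl}=\ket v\bra v+w\ket{00}\bra{00}$, where $w=\sum_{j\in J}\lambda_j^2$ and $\ket v=\lambda_0\ket{00}+\lambda_k\ket{10}+\lambda_l\ket{01}$. A vector $x\ket v+x'\ket{00}$ has squared norm times concurrence $2|x|^2\lambda_k\lambda_l$. Every pure-state decomposition of $\rho_{kl}$ therefore has the same average concurrence, and $L_{kl}=2\lambda_k\lambda_l$.

Keeping only $\ket v$ gives $2f(\rho_{kl})\ge1-w+2\lambda_k\lambda_l$. The overlap with $\ket{\Phi^+}$ gives $2f(\rho_{kl})\ge1-\lambda_k^2-\lambda_l^2$. Hence
\[
3P^J=1+L_{kl}-2f(\rho_{kl})\le\min\{w,(\lambda_k+\lambda_l)^2\}.
\]
The two largest of $\lambda_1,\dots,\lambda_n$ give $w\le1-2/n$, and the two smallest give $(\lambda_k+\lambda_l)^2\le4/n$.

The standard $W$ state has $L_{kl}=2/n$ and $T_{kl}=\operatorname{diag}(2/n,2/n,1-4/n)$. Equation~(\ref{N}) gives $N_{kl}=\max\{8/n-1,1-4/n\}$, and equality follows from Eq.~(\ref{PLN}).
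\end{proof}

The value $\frac13-\frac2{3n}$ given in Ref.~\cite{JKL16} for the standard $W$ state therefore holds only up to $n=6$. At $n=6$ it equals $2/9$, and beyond that point the minimal control power decreases as $4/(3n)$.

\section{Conclusion}\label{conclusion}

We have determined the largest minimal control power of $n$-qubit states for every $n$. The GHZ state is optimal only for three qubits. For four qubits, the tetrahedron state is the unique optimal pure state in each of three measurement models, and a mixed state of rank two does strictly better. From five qubits on, pure states reach the absolute limit $1/2$. We have also obtained the exact trade-off between the controlled and uncontrolled fidelities of pure four-qubit states, and the maximum on the $W$ class for every $n$.

As in Refs.~\cite{LG14,JKL16,Shin26}, the uncontrolled fidelity here refers to the standard teleportation protocol. A pair that abandons the shared state can always reach the classical fidelity $2/3$. Control powers above $1/3$ thus measure how far below that value the standard protocol falls without the controllers.

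One measurement model remains open. If the two controllers may exchange messages in both directions, our results place the pure four-qubit optimum between $(1+2\sqrt2)/9$ and $4/9$, but they do not determine it.

\end{document}
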